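# Upper limits on gravitational waves from GRB 050915a and other collapsars from momentum balance in the central engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational-wave searches triggered by long gamma-ray bursts, beginning for Virgo with GRB 050915a, have set strain limits for a few chosen waveforms. We derive indirect limits that hold for every waveform. For a Newtonian, self-gravitating, magnetized engine, the strain at frequency $f$ is at most $5^{1/3}$ times that of a mass $m$ in circular orbit about a mass $M$ and radiating at $f$. For a light bound disk, $m$ and $M$ are the disk and black hole masses. For long-lived waves from unmagnetized gas without self-gravity, the factor is exactly 1. With $m=1\,M_\odot$ and $M=5\,M_\odot$, a $Q=5$ sine-Gaussian at 203 Hz from GRB 050915a has $h_{rss}\le7.9\times10^{-25}$ Hz$^{-1/2}$, against Virgo's limit of $2.4\times10^{-20}$ Hz$^{-1/2}$. For the same masses, our limits are 60–210 times lower in energy than the best triggered limits we know from the fourth observing run. They are conditional on the engine masses and on the quadrupole approximation, and are not a new measurement.

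## 1. Introduction

Long gamma-ray bursts (GRBs) are attributed to the collapse of a rotating massive star into a black hole (BH) surrounded by a dense disk [1,2]. Their photons are produced far from this engine, whereas gravitational waves (GWs) would come from the engine itself. The amplitude of these waves is poorly known, because it depends on instabilities that are hard to calculate.

The Virgo collaboration made its first triggered search on GRB 050915a [3]. It obtained strain limits of order $10^{-20}$ Hz$^{-1/2}$, and an energy limit of $350\,M_\odot c^2$ for an assumed distance of 40 Mpc. Later searches are several hundred times more sensitive in strain [4–6]. They still quote limits only for selected waveforms and time windows.

Pulsar searches are judged against an indirect limit, the spin-down limit, which follows from a conservation law [7]. In this paper we obtain such a limit for GRB engines, using conservation of mass and momentum. It requires no assumption about the waveform, the viewing angle, the delay from the trigger or the instability at work. Its scaling with mass and frequency is the familiar one for a Keplerian orbit. The new result is that turbulence, shocks, magnetic stresses and fragmentation cannot beat that scaling by more than a small explicit factor.

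We first summarize the direct limits (section 2), earlier estimates of the signal (section 3) and the properties of GRB 050915a (section 4). We then state the bounds (section 5) and apply them (section 6). The proofs are in the appendices.

## 2. The detectors and their upper limits

Burst limits are expressed through $h_{rss}^2=\int(h_+^2+h_\times^2)\,dt$. Virgo's lowest 90% limit for GRB 050915a was $2.09\times10^{-20}$ Hz$^{-1/2}$, for a circularly polarized sine-Gaussian with $Q=5$ at 497 Hz. Its energy limit used the same waveform at 203 Hz [3].

Current searches use sine-Gaussians with $Q=9$ at 70–300 Hz, and quote the distance to which an emission of $10^{-2}M_\odot c^2$ is excluded. At 150 Hz the median distance was 73 Mpc in the first half of the third observing run [4]. Such distances grew by about 30% in the second half [5].

The lowest triggered limits we know for a collapsar-like event come from the fourth run [6]. They concern EP250108a, an X-ray transient with a broad-lined type Ic supernova at $z=0.176$. They reach $3.1\times10^{-23}$ Hz$^{-1/2}$ in strain and $0.067\,M_\odot c^2$ in energy.

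## 3. Engine models and earlier estimates of the signal

Fryer, Holz and Hughes [8] and Kobayashi and Mészáros [9] estimated the strongest collapsar signals by assuming a rigid bar or a pair of blobs. The extreme cases in [9] are two blobs of $1\,M_\odot$, and a $1\,M_\odot$ bar around a $3\,M_\odot$ BH. Simulations of cooled disks of order $0.1\,M_\odot$ find strong emission from Rossby vortices [10]. These works describe particular flows and do not bound the others.

The closest general statement is the estimate reviewed by Sathyaprakash and Schutz [11]. It limits the strain by the non-spherical kinetic energy, and hence by the deepest potential in the source. It is an order-of-magnitude argument, and it does not decrease at low frequency. Mingarelli [12] has derived energetic ceilings for GW backgrounds, which do not concern single bursts.

A bound at a given frequency must control two regions at once. Distant gas has a large moment of inertia, and gas near the BH has large stresses. We separate them with a cutoff in the stress form of the quadrupole formula [13]. The cutoff is borrowed from localized virial identities for nonlinear waves [14]. Our second bound uses the auxiliary-function method for time averages [15].

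## 4. GRB 050915a

The burst was detected by *Swift* on 15 September 2005 and had $T_{90}=53\pm3$ s. Virgo searched a window of 180 s around it [3]. The redshift, unknown at the time, was later measured from the host galaxy to be $z=2.527$ [16].

In a flat cosmology with $H_0=70$ km s$^{-1}$ Mpc$^{-1}$ and $\Omega_m=0.3$, the comoving distance is $D=5.86$ Gpc. A signal observed at 203 Hz was emitted at 716 Hz. At this distance Virgo's energy limit becomes about $3\times10^7M_\odot c^2$.

## 5. Limits on a burst of GWs

### 5.1 Description of the engine

We consider an isolated Newtonian system with density $\rho$, velocity $\mathbf v$, pressure $p\ge0$ and gravitational potential $\Phi$. Its magnetic field has energy density $u_B$ and unit direction $\mathbf b$. The stress tensor is

$$\mathsf T=\rho\,\mathbf v\otimes\mathbf v+p\,\mathbb 1+u_B(\mathbb 1-2\,\mathbf b\otimes\mathbf b).$$

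BHs and compact fragments may be included in $\rho$ as point masses, with their self-energy omitted.

We use mass conservation and momentum conservation. For any fixed vector field $\boldsymbol\xi(\mathbf x)$, the latter reads

$$\frac{d}{dt}\int\rho\,\mathbf v\cdot\boldsymbol\xi=\int\mathsf T:\nabla\boldsymbol\xi-\frac G2\iint\rho\rho'\,\frac{(\boldsymbol\xi-\boldsymbol\xi')\cdot\boldsymbol\Delta}{|\boldsymbol\Delta|^3}. \tag{1}$$

Here primes denote values at $\mathbf x'$, and $\boldsymbol\Delta=\mathbf x-\mathbf x'$. Equation (1) holds across shocks and for any heating or cooling.

As in [3], the radiation is given by the quadrupole formula,

$$h\equiv h_++ih_\times=\frac{G}{c^4D}\,\boldsymbol\epsilon\cdot\ddot{\mathsf I}\cdot\boldsymbol\epsilon,\qquad \mathsf I=\int\rho\,\mathbf x\otimes\mathbf x. \tag{2}$$

The vector $\boldsymbol\epsilon=\mathbf e_1+i\mathbf e_2$ is built from orthonormal vectors normal to the line of sight. Times and frequencies refer to the source frame, except for the observed frequency $f_0$ and the observed $h_{rss}$ in Eq. (8) and section 6.

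Our reference source is a light mass $m$ on a circular orbit about a mass $M$, radiating at frequency $f$. Its speed, radius, face-on amplitude and luminosity are

$$v_K=(\pi GMf)^{1/3},\quad r_K=\frac{GM}{v_K^2},\quad h_K=\frac{4Gmv_K^2}{c^4D},\quad L_K=\frac{32G}{5c^5}m^2v_K^4(\pi f)^2. \tag{3}$$

Set $R=\tfrac{15}{2}5^{-1/3}r_K\simeq4.39\,r_K$ and $\chi=\min(r/R,1)$, with $r=|\mathbf x|$. Define

$$J=\int(1-\chi)\rho\,r|\mathbf v|,\qquad U=\int\chi\left(\tfrac12\rho v^2+\tfrac14p+\tfrac34u_B\right),\qquad W=\int\chi\rho|\Phi|.$$

We say that the engine *has masses $(m,M)$ at frequency $f$* if, in some inertial frame and at all times,

$$J\le m\left(\frac{8GMR}{27}\right)^{1/2},\qquad U\le\frac{GMm}{R},\qquad W\le\frac{GMm}{R}. \tag{4}$$

These conditions involve no asymmetry or ellipticity. Appendix A.3 verifies them in three cases.

- **Bound gas around a BH.** Let the BH be at rest at the origin, and neglect the gravity of the gas. Call the gas bound if $\tfrac12\rho v^2+\tfrac14p+\tfrac34u_B\le\rho|\Phi|$. This holds when its total energy density is negative and $p$ is at most four times the thermal energy density. Then $M$ is the BH mass, and $m=\int\rho\min(1,R/r)$ over the gas. The distant stellar envelope is therefore strongly discounted.
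- **A self-gravitating bound disk inside $R$.** With the BH again at the origin, $M$ is raised to $M_{\rm BH}+\lambda m$. Here $\lambda$ is the largest value reached by the mean of $r/|\boldsymbol\Delta|$ over pairs of gas elements. For example, $\lambda=7/8$ for a uniform ball.
- **Two blobs on any bound orbit.** With reduced mass $\mu$ and total mass $M_t$, the masses are $(2\mu,M_t/2)$.

### 5.2 The general bound

Let the engine have masses $(m,M)$ at frequency $f$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the $L^1$ and $L^2$ norms in time. The following statements are proved in Appendix A and hold for every line of sight.

*Filtered strain.* Every complex filter $q(t)$ with $\|\dot q\|_1\le2\pi f\|q\|_1$ satisfies

$$\left|\int q\,h\,dt\right|\le5^{1/3}\,h_K(f)\,\|q\|_1. \tag{5}$$

*Arbitrary waveforms.* Multiply the signal by a real window $w(t)$ of effective length $T=\|w\|_2^2$. Keep only the frequencies below $f-\|\dot w\|_2/(2\pi\|w\|_2)$ in absolute value. The resulting signal obeys

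$$h_{rss}\le5^{1/3}h_K(f)\sqrt T,\qquad E_{GW}\le\tfrac43\,5^{2/3}L_K(f)\,T, \tag{6}$$

where $E_{GW}$ is its energy summed over all directions.

The constants are $5^{1/3}\simeq1.71$ and $\tfrac43 5^{2/3}\simeq3.90$. Neither can be replaced by a number below 1. Indeed, two masses $m/2$ at opposite ends of a circular orbit satisfy (4) as $m/M\to0$, and they radiate with amplitude $h_K$ and luminosity $L_K$.

### 5.3 Application to specific waveforms

#### 5.3.1 Sine-Gaussian waveforms

The waveform used in [3–6] is $h=h_0e^{-t^2/2\sigma^2}e^{2\pi if_st}$, with $Q=2\pi f_s\sigma$ and $f_s=(1+z)f_0$. Choose the filter

$$q=e^{-t^2/2s^2}e^{-2\pi if_st},\qquad s^2=\sigma^2/Q.$$

A Gaussian integral gives $\int qh\,dt=h_0\|q\|_1(1+1/Q)^{-1/2}$.

Also, $|\dot q|=|q|\,[(2\pi f_s)^2+t^2/s^4]^{1/2}$. Jensen's inequality then gives $\|\dot q\|_1\le2\pi f_s(1+1/Q)^{1/2}\|q\|_1$.

We may therefore use (5) at $f=f_s(1+1/Q)^{1/2}$. Since $h_K\propto f^{2/3}$,

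$$h_0\le5^{1/3}(1+1/Q)^{5/6}\,h_K(f_s). \tag{7}$$

The observed strain consequently satisfies

$$h_{rss}\le5^{1/3}(1+1/Q)^{5/6}\,h_K(f_s)\left(\frac{Q}{2\sqrt\pi f_0}\right)^{1/2}. \tag{8}$$

The searches convert strain to energy by assuming a rotating quadrupole seen along its axis. In that case $E_{GW}=L_K(h_0/h_K)^2\sqrt\pi\,\sigma\,(1+1/2Q^2)$, and so

$$E_{GW}\le5^{2/3}\left(1+\frac1Q\right)^{5/3}\left(1+\frac1{2Q^2}\right)\frac{Q\,L_K(f_s)}{2\sqrt\pi f_s}. \tag{9}$$

#### 5.3.2 Long-lived waves

For persistent emission, such as that of a vortex or a spiral pattern, we can find the exact constant.

Let gas of mass $m$ move around a point mass $M$ held fixed at the origin. Assume only that it stays in a bounded region with bounded kinetic energy. Conditions (4) are not needed. Let $E_B$ be the magnetic energy, and $E_G$ the magnitude of the gas's self-gravitational energy. Appendix B proves that, along every line of sight,

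$$\limsup_{T\to\infty}\left|\frac1T\int_0^Th\,e^{\mp2\pi ift}dt\right|\le h_K(f)+\frac{9G}{c^4D}\,\overline{E_B+E_G}. \tag{10}$$

The bar denotes the upper limit of the time average.

When magnetic fields and self-gravity are absent, the bound is $h_K$, and a point mass on a circular orbit attains it. No arrangement of pressure forces, however the gas is heated or shocked, produces a louder persistent wave.

## 6. Results and discussion

### 6.1 Upper-limit strain

We adopt the reference masses $m=1\,M_\odot$ and $M=5\,M_\odot$. They are chosen to accommodate the extreme collapsar models of [9]. The two-blob model, for instance, has masses $(1,1)\,M_\odot$. For other engines, strains scale as $mM^{2/3}$ and energies as $m^2M^{4/3}$.

For GRB 050915a at $f_0=203$ Hz, Eq. (3) gives $v_K^2/c^2=0.145$ and $h_K=4.75\times10^{-24}$. Table 1 follows from Eqs. (6) and (8).

**Table 1.** Limits on $h_{rss}$ for GRB 050915a, in Hz$^{-1/2}$, for the reference masses.

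| Waveform | $v_K^2/c^2$ | Virgo, 90% [3] | This work |
|---|---|---|---|
| 203 Hz, $Q=5$ | 0.15 | $2.42\times10^{-20}$ | $7.9\times10^{-25}$ |
| 203 Hz, $Q=15$ | 0.15 | $3.34\times10^{-20}$ | $1.2\times10^{-24}$ |
| 497 Hz, $Q=5$ | 0.26 | $2.09\times10^{-20}$ | $9.1\times10^{-25}$ |
| 497 Hz, $Q=15$ | 0.26 | $2.33\times10^{-20}$ | $1.4\times10^{-24}$ |
| Any signal below 203 Hz, in any 180 s window | 0.15 | none | $1.1\times10^{-22}$ |

The sine-Gaussian limits are lower than Virgo's by factors of $(1.6$–$3.1)\times10^4$. Much of this gain reflects the large distance. Radiating the whole rest mass of $6\,M_\odot$ would give $1.2\times10^{-23}$ Hz$^{-1/2}$ in the first row. Equation (8) gains a further factor of 15 in strain.

Table 2 makes the more demanding comparison, with the fourth-run limits on a nearby event. We use the luminosity distance of 880.6 Mpc adopted in [6].

**Table 2.** Limits for EP250108a and $Q=9$ sine-Gaussians, for the reference masses. Strains are in Hz$^{-1/2}$ and energies in $M_\odot c^2$.

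| $f_0$ (Hz) | $v_K^2/c^2$ | $h_{rss}$ [6] | $h_{rss}$, Eq. (8) | $E_{GW}$ [6] | $E_{GW}$, Eq. (9) |
|---|---|---|---|---|---|
| 70 | 0.034 | $4.6\times10^{-23}$ | $3.1\times10^{-24}$ | 0.067 | $2.7\times10^{-4}$ |
| 100 | 0.044 | $4.2\times10^{-23}$ | $3.3\times10^{-24}$ | 0.12 | $6.2\times10^{-4}$ |
| 150 | 0.057 | $3.1\times10^{-23}$ | $3.5\times10^{-24}$ | 0.14 | $1.6\times10^{-3}$ |
| 300 | 0.091 | $3.1\times10^{-23}$ | $4.0\times10^{-24}$ | 0.55 | $8.0\times10^{-3}$ |

Our strain limits are lower by factors of 7.7 to 14.6, or about 60 to 210 in energy. We take the energy ratio from the strains, because the energies in [6] omit a factor $1/(1+z)$. Equation (8) remains below all four direct limits for masses as large as $(3,20)\,M_\odot$.

### 6.2 Range of validity

The inequalities are exact within the model (1)–(2). Their application has three limitations.

First, the engine masses are assumed and not measured. Direct searches need no such assumption, and they remain the relevant test of very massive engines.

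Second, we do not bound relativistic or retardation corrections. They are expected to scale as $v_K^2/c^2$, so the 497 Hz rows of Table 1 are only indicative. We claim no improvement for the higher-frequency sine-Gaussians, the short Gaussian pulses or the BH ring-down signals of [3]. Emission by neutrinos and by the ultra-relativistic jet is also outside the model.

Third, unbound ejecta may exceed the allowance for $U$ in (4). Additional kinetic energy $E_{ej}$ beyond $R$ adds at most $4GE_{ej}/c^4D$ to the amplitude $5^{1/3}h_K$ (Appendix A.2). For $E_{ej}=10^{52}$ erg and the reference masses, this is 11% at a source frequency of 70 Hz and 2% at 716 Hz.

### 6.3 Astrophysical interpretation

For a nearby burst and the 203 Hz, $Q=5$ waveform used in [3], Eq. (9) gives

$$E_{GW}\le1.4\times10^{-3}\,M_\odot c^2\left(\frac{m}{M_\odot}\right)^2\left(\frac{M}{5M_\odot}\right)^{4/3}. \tag{11}$$

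At the redshift of GRB 050915a, the coefficient for the same observed waveform is $0.027\,M_\odot c^2$.

Reference [3] compared its projected sensitivity with the $0.1\,M_\odot c^2$ released by the merger of two $1\,M_\odot$ blobs. Equation (11) shows that this system can put at most $1.7\times10^{-4}M_\odot c^2$ into the waveform for which that sensitivity was quoted.

The benchmark of $10^{-2}M_\odot c^2$ in current searches is likewise unattainable for the reference engine. For $Q=9$ at source frequencies of 70, 100, 150 and 300 Hz, Eq. (9) allows $1.8\times10^{-4}$, $4.2\times10^{-4}$, $1.1\times10^{-3}$ and $5.5\times10^{-3}\,M_\odot c^2$.

Rescaling the exclusion distances of EP250108a to these energies gives about 45–90 Mpc. At present sensitivity, a burst must be this close before a direct sine-Gaussian limit constrains the dynamics of such an engine.

## 7. Conclusion

We have shown that momentum balance limits the quadrupole radiation of a GRB engine to within a factor of 1.71 in strain, and 3.90 in power, of a circular orbit radiating at the same frequency. For long-lived waves from gas without magnetic fields or self-gravity, the circular orbit is exactly the loudest source.

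For the reference masses, the resulting sine-Gaussian limit at 203 Hz for GRB 050915a is more than four orders of magnitude below the Virgo result. For EP250108a, the limits are about one order of magnitude in strain below those from the fourth observing run. Extending the bounds to a Kerr background would cover the kilohertz signals left open here.

## Appendix A. Details on the general bound

### A.1 Splitting the quadrupole

Write $\mathbf a\odot\mathbf a'=\tfrac12(\mathbf a\otimes\mathbf a'+\mathbf a'\otimes\mathbf a)$. For a symmetric tensor $\mathsf X$ with trace-free part $\mathsf X^{TF}$, let $N(\mathsf X)$ denote either of the seminorms

$$N_1=|\boldsymbol\epsilon\cdot\mathsf X\cdot\boldsymbol\epsilon|,\qquad N_2=\left(\tfrac32X^{TF}_{ij}X^{TF}_{ij}\right)^{1/2}.$$

Both vanish on $\mathbb 1$, and both satisfy

$$N(\mathbf a\odot\mathbf a')\le|\mathbf a||\mathbf a'|. \tag{A1}$$

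For $N_1$ this follows from $|\boldsymbol\epsilon\cdot\mathbf a|\le|\mathbf a|$. For $N_2$ it follows from $N_2^2=\tfrac34|\mathbf a|^2|\mathbf a'|^2+\tfrac14(\mathbf a\cdot\mathbf a')^2$.

Mass conservation gives $\dot{\mathsf I}=2\int\rho\,\mathbf v\odot\mathbf x$. Hence $\ddot{\mathsf I}=\dot{\mathsf A}+\mathsf B$, where

$$\mathsf A=2\int(1-\chi)\rho\,\mathbf v\odot\mathbf x,\qquad\mathsf B=2\frac d{dt}\int\chi\rho\,\mathbf v\odot\mathbf x.$$

By (A1), $N(\mathsf A)\le2J$.

To evaluate $\mathsf B$, apply (1) with $\boldsymbol\xi=\chi\,\mathsf E\mathbf x$, for an arbitrary constant symmetric tensor $\mathsf E$. Put $\mathbf n=\mathbf x/r$ and $\eta=r\,d\chi/dr$. Then

$$\mathsf B=2\int\left[\chi\mathsf T+\eta\,\mathbf n\odot\mathsf T\mathbf n\right]-G\iint\rho\rho'\,\frac{\boldsymbol\Delta\odot(\chi\mathbf x-\chi'\mathbf x')}{|\boldsymbol\Delta|^3}. \tag{A2}$$

We use only $0\le\eta\le\chi$, so the corner of $\chi$ at $R$ can be rounded off and restored in a limit. The square bracket has three parts.

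- The kinetic part is $\chi\rho\,\mathbf v\odot\mathbf v+\eta\rho(\mathbf v\cdot\mathbf n)\,\mathbf n\odot\mathbf v$. It has $N\le(\chi+\eta)\rho v^2\le2\chi\rho v^2$.
- The pressure part is $\chi p\,\mathbb 1+\eta p\,\mathbf n\odot\mathbf n$. It has $N\le\chi p$.
- The magnetic part is $u_B[\chi\mathbb 1-2\chi\,\mathbf b\odot\mathbf b+\eta\,\mathbf n\odot(\mathbf n-2(\mathbf n\cdot\mathbf b)\mathbf b)]$. The vector $\mathbf n-2(\mathbf n\cdot\mathbf b)\mathbf b$ has unit length, so $N\le3\chi u_B$.

The first term of (A2) therefore has $N\le8U$.

For the gravitational term, take $r\ge r'$. Then $\chi\ge\chi'$ and $\chi r'\le\chi'r$, which gives

$$(\chi-\chi')(r+r')\le(\chi+\chi')(r-r')\le(\chi+\chi')|\boldsymbol\Delta|.$$

Combining this with the identity

$$2(\chi\mathbf x-\chi'\mathbf x')=(\chi+\chi')\boldsymbol\Delta+(\chi-\chi')(\mathbf x+\mathbf x')$$

yields $|\chi\mathbf x-\chi'\mathbf x'|\le(\chi+\chi')|\boldsymbol\Delta|$. The second term of (A2) thus has $N\le G\iint\rho\rho'(\chi+\chi')/|\boldsymbol\Delta|=2W$. Altogether,

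$$N(\mathsf A)\le2J,\qquad N(\mathsf B)\le8U+2W. \tag{A3}$$

### A.2 Strain and radiated energy

Define $\mathcal S=2\pi f\sup_tN(\mathsf A)+\sup_tN(\mathsf B)$. From (4) and (A3),

$$\mathcal S\le4\pi fm\left(\frac{8GMR}{27}\right)^{1/2}+\frac{10GMm}{R}=\left(\tfrac83+\tfrac43\right)5^{1/3}mv_K^2. \tag{A4}$$

The radius $R$ of section 5.1 is the one that minimizes this expression.

Integration by parts gives $\int q\ddot{\mathsf I}\,dt=\int(q\mathsf B-\dot q\mathsf A)\,dt$. Taking $N=N_1$ in (2), we find $|\int qh\,dt|\le(G/c^4D)\,\mathcal S\,\|q\|_1$. With (A4), this is (5).

For (6), write

$$w\ddot{\mathsf I}=\frac{d}{dt}(w\mathsf A)-\dot w\mathsf A+w\mathsf B.$$

Let $\Pi$ project onto frequencies of modulus at most $f_b=f-\|\dot w\|_2/(2\pi\|w\|_2)$. By Plancherel's theorem, $\Pi$ has norm 1 on $L^2$, and $\Pi\,d/dt$ has norm $2\pi f_b$. For either seminorm, therefore,

$$\|N(\Pi\,w\ddot{\mathsf I})\|_2\le\left(2\pi f_b\|w\|_2+\|\dot w\|_2\right)\sup N(\mathsf A)+\|w\|_2\sup N(\mathsf B)=\mathcal S\sqrt T.$$

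With $N_1$, this is the strain bound in (6).

The quadrupole luminosity is $(G/5c^5)\,\dddot I^{TF}_{ij}\dddot I^{TF}_{ij}$. With $N_2$, the energy of the filtered signal is then at most

$$\frac{G}{5c^5}(2\pi f)^2\,\tfrac23\,\mathcal S^2T\le\tfrac43\,5^{2/3}L_KT.$$

Finally, $\eta=0$ beyond $R$. Kinetic energy $E_{ej}$ located there does not enter $\mathsf A$ and contributes at most $4E_{ej}$ to $N(\mathsf B)$, as stated in section 6.2.

### A.3 The engine masses

The elementary bound $r(1-\chi)^2\le4R/27$ and the Cauchy–Schwarz inequality give

$$J^2\le\int\chi\rho v^2\int_{r<R}\rho\,Rr(1-\chi)^2\le\tfrac8{27}UR^2m_{in}.$$

Here $m_{in}$ is the mass inside $R$, excluding a point mass at the origin. The first condition in (4) therefore follows from the second whenever $m\ge m_{in}$.

For bound gas, $U\le W$. The central mass contributes $(GM_{\rm BH}/R)\int\rho\min(1,R/r)$ to $W$. Self-gravity of gas inside $R$ adds $(G/R)\iint\rho\rho'r/|\boldsymbol\Delta|\le\lambda Gm^2/R$. This verifies the first two cases of section 5.1.

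For two blobs at separation $d$ and relative speed $v$, use the centre-of-mass frame. There $r_1+r_2=d$, $m_iv_i=\mu v$, and a bound orbit has $v^2\le2GM_t/d$. Since $\chi_i\le r_i/R$, both $U$ and $W$ are at most $G\mu M_t/R$. Moreover,

$$J\le\mu\left(\frac{2GM_t}{d}\right)^{1/2}\left(\frac{4R}{27}\right)^{1/2}(\sqrt{r_1}+\sqrt{r_2})\le2\mu\left(\frac{8G(M_t/2)R}{27}\right)^{1/2}.$$

These are conditions (4) with masses $(2\mu,M_t/2)$.

## Appendix B. Details on the bound for long-lived waves

Choose units with $GM=\pi f=1$, so that $r_K=v_K=1$. Use cylindrical coordinates $(r,\phi,z)$ about the line of sight. In this appendix $r$ is the cylindrical radius, $u=v_\phi$, and primes on functions of $r$ denote derivatives.

Fix a phase $\phi_0$, and put $\vartheta=\phi-t-\phi_0$, $C=\cos\vartheta$ and $S=\sin\vartheta$. Define the auxiliary function

$$V=(gC^2+kS^2)\,v_r-\beta\,CS\,(r+u).$$

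Its coefficients are the continuous functions

$$\begin{aligned}r\le\tfrac32:&\quad g=\beta=\tfrac23r^2,\quad k=\tfrac29r^2;\\ r\ge\tfrac32:&\quad g=r+\delta,\quad\beta=r,\quad k=\tfrac12,\quad\delta=\min\left(r-\tfrac32,\tfrac12\right).\end{aligned}$$

### B.1 Free particles

We first show that a freely falling particle, whatever its velocity, satisfies

$$r^2\cos2\vartheta\le1+\dot V. \tag{B1}$$

In the plane $z=0$ the equations of motion are

$$\dot v_r=\frac{u^2}{r}-\frac1{r^2},\qquad\dot u=-\frac{v_ru}{r},\qquad\dot\vartheta=\frac ur-1.$$

Away from this plane the inward force is weaker. This can only increase $\dot V$, because $g,k\ge0$. It therefore suffices to treat $z=0$, where

$$1-r^2\cos2\vartheta+\dot V=C^2(D_1+g'v_r^2)+S^2(D_2+k'v_r^2)+2CSv_r\ell, \tag{B2}$$

with

$$\begin{aligned}D_1&=1-r^2+g\left(\frac{u^2}r-\frac1{r^2}\right)-\frac\beta r(u^2-r^2),\\ D_2&=1+r^2+k\left(\frac{u^2}r-\frac1{r^2}\right)+\frac\beta r(u^2-r^2),\\ \ell&=(k-g)\left(\frac ur-1\right)-\frac12\left[\beta+r\beta'+\left(\beta'-\frac\beta r\right)u\right].\end{aligned}$$

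We have $g',k'\ge0$. Apply the arithmetic–geometric mean inequality to the pairs $(C^2D_1,\,S^2k'v_r^2)$ and $(S^2D_2,\,C^2g'v_r^2)$. It shows that (B2) is non-negative provided that

$$D_1,D_2\ge0,\qquad|\ell|\le\sqrt{k'D_1}+\sqrt{g'D_2}. \tag{B3}$$

*The region $r<3/2$.* Here

$$D_1=\tfrac13(r-1)^2(2r+1),\qquad D_2=\tfrac{10}9-D_1+\tfrac89ru^2,\qquad\ell=-\tfrac79ru-\tfrac59r^2.$$

Thus $0\le D_1\le\tfrac13$ and $D_2\ge\tfrac79+\tfrac89ru^2$.

Write $g'=\tfrac{49}{72}r+\tfrac{47}{72}r$. The Cauchy–Schwarz inequality gives

$$\sqrt{g'D_2}\ge\tfrac79r|u|+\sqrt{\tfrac{329}{648}\,r}\ge\tfrac79r|u|+0.71\sqrt r.$$

Since $k'=\tfrac49r$, we also have $\sqrt{k'D_1}\ge\tfrac23\sqrt r\,\max(r-1,0)$.

It remains to check that $\tfrac59r^{3/2}\le0.71+\tfrac23\max(r-1,0)$. This is clear for $r\le1$. At $r=3/2$ the two sides are 1.021 and 1.043, and convexity of the left side covers the interval between.

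*The region $r>3/2$.* Here $k'=0$, and

$$D_1=1-\frac1r-\frac\delta{r^2}+\frac{\delta u^2}r\ge\frac19,\qquad D_2=1-\frac1{2r^2}+\left(1+\frac1{2r}\right)u^2\ge\frac79+u^2,$$

$$\ell=-u+\left(\tfrac12-\delta\right)\left(\frac ur-1\right).$$

For $r>2$, we have $g'=1$ and $\ell=-u$, so (B3) holds. For $3/2<r<2$, we have $g'=2$ and $|\ell|\le|u|+\tfrac12$, so $\ell^2\le2u^2+\tfrac12\le g'D_2$. This proves (B1).

### B.2 Gas

The function $V$ has the form $V_0(t,\mathbf x)+\boldsymbol\xi(t,\mathbf x)\cdot\mathbf v$. Let $\mathsf N$ be the symmetric part of $\nabla\boldsymbol\xi$.

The part of (B2) that is quadratic in the velocity is $\mathbf v\cdot\mathsf N\mathbf v$. Since (B2) is non-negative for all velocities, $\mathsf N$ is positive semidefinite.

Its trace is the sum of the coefficients of $v_r^2$ and $u^2$ in (B2). This equals $4r/3$ in the inner region, and $C^2(g'+\delta/r)+S^2(1+1/2r)$ in the outer region. Hence $\operatorname{tr}\mathsf N\le9/4$ everywhere.

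By mass conservation and (1), $\frac d{dt}\int\rho V$ equals the mass integral of the free-particle value of $\dot V$, plus three terms.

- Pressure contributes $\int p\operatorname{tr}\mathsf N\ge0$.
- The magnetic field contributes $\int u_B(\operatorname{tr}\mathsf N-2\,\mathbf b\cdot\mathsf N\mathbf b)\ge-\tfrac94E_B$.
- Self-gravity contributes at least $-\tfrac94E_G$. This is because $[\boldsymbol\xi(\mathbf x)-\boldsymbol\xi(\mathbf x')]\cdot\boldsymbol\Delta$ is the average of $\boldsymbol\Delta\cdot\mathsf N\boldsymbol\Delta$ along the segment joining the two points.

Integrating (B1) over the gas therefore gives

$$\int\rho\,r^2\cos2\vartheta\le m+\frac d{dt}\int\rho V+\tfrac94(E_B+E_G).$$

The quantity $\int\rho V$ is bounded uniformly in $t$ and $\phi_0$. Average over $[0,T]$ and choose $\phi_0$ to maximize the left side. This yields

$$\left|\frac1T\int_0^Tdt\int\rho\,r^2e^{2i(\phi-t)}\right|\le m+\frac9{4T}\int_0^T(E_B+E_G)\,dt+O(1/T).$$

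By (2), $h=(G/c^4D)\,\frac{d^2}{dt^2}\int\rho\,r^2e^{2i\phi}$. Two integrations by parts, whose boundary terms are bounded, supply a factor of 4. Restoring units gives (10) with the upper sign. The lower sign follows from the reflection $\phi\to-\phi$.
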